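\documentclass[11pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[square,authoryear]{natbib}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\cb}[1]{[\![ #1 ]\!]}
\newcommand{\pair}[1]{\langle\!\langle #1 \rangle\!\rangle}
\newcommand{\sn}[1]{[ #1 ]_{\mathrm{SN}}}
\newcommand{\lie}{\pounds}
\newcommand{\ii}{\mathbf{i}}
\newcommand{\dd}{\mathbf{d}}

\begin{document}

\title{On Multi-Dirac Structures as Algebras of Commuting Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Vankerschaver, Yoshimura and Leok proved that the sections of an integrable multi-Dirac structure form a Gerstenhaber algebra. We give a short, self-contained proof of this theorem. After adjoining one closed generator to the de Rham complex, we let each pair consisting of a multivector field and a form act on the enlarged complex. The action is faithful, and isotropy means that the operators commute in the graded sense. We then show that the wedge product becomes composition and the multi-Courant bracket becomes a double commutator. The Gerstenhaber identities follow from the rules for commutators in an associative algebra.
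\end{abstract}

\section{Introduction}

Multi-Dirac structures were proposed by \cite{VYM2010} to do for classical field theory what the Dirac structures of \cite{Courant1990} do for mechanics. Their sections are pairs $(\Gamma,\Sigma)$ of a multivector field and a differential form. The main theorem of \cite{VYL2011} states that, in the integrable case, these sections form a Gerstenhaber algebra under a wedge product and the \emph{multi-Courant bracket}.

The proof in that paper obtains the Jacobi identity from two computations with Lie derivatives along multivector fields. The first expands an integrability tensor, and the second identifies the Jacobiator with its exterior derivative, up to sign. Anticommutativity and the Leibniz identity need two more computations, which are omitted there. Multi-Dirac structures have also been related to higher Dirac structures by \cite{Zambon2012} and generalized by \cite{dLIL2025}, but we know of no other proof of the theorem.

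In the present paper we obtain all the identities from one observation. If $\Sigma=\ii_\Gamma\omega$ for a fixed closed form $\omega$, then the pair $(\Gamma,\Sigma)$ is described by the single operator $\ii_\Gamma$. In general there is no such form, so we \emph{adjoin} a closed symbol $\omega$ to the de Rham complex and extend $\ii_\Gamma$ by the rule $\omega\mapsto\Sigma$. The pairing, the product and the bracket can then be read off from a commutator, a composition and a double commutator (Lemma~\ref{lem:rep}). We need no integrability tensor, normal form or regularity assumption, and we never expand an expression in three sections into its components.

The method has two sources. The double commutator is a \emph{derived bracket} in the sense of Koszul and \cite{KS1996}. Its formal properties, which we reprove in Lemma~\ref{lem:derived}, are well known, as is their use for commuting operators; see \cite{GDT1990} and the survey of \cite{KS2004}. The extra generator comes from the case where $\Gamma$ is a vector field. There \cite{Uribe2013}, following \cite{Severa2005}, represents $(\Gamma,\Sigma)$ by the derivation $\ii_\Gamma+\Sigma\,\partial_t$ of the algebra of forms with an additional variable $t$; see also \cite{GS2014}.

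What we add is the extension to multivector fields and to the wedge product. Derivations are not closed under composition, so we discard the algebra structure and keep only the forms and the constant multiples of the generator. On this smaller space, a composition of two operators of the above kind is again of that kind.

\paragraph{Conventions.}

We work in the smooth category, on a manifold $Z$ with de Rham complex $(\Omega^\bullet(Z),\dd)$. Definitions and signs agree with \cite{VYL2011}. In particular, for a multivector field $\Gamma$ of degree $r$,
\[
 \ii_{\Gamma\wedge\Gamma'}=\ii_{\Gamma'}\circ\ii_\Gamma,
 \qquad
 \lie_\Gamma=\dd\circ\ii_\Gamma-(-1)^r\,\ii_\Gamma\circ\dd .
\]
The Schouten-Nijenhuis bracket enters only through the classical Koszul identity
\begin{equation}\label{koszul}
 \ii_{\sn{\Gamma,\Gamma'}}
 =(-1)^{(r-1)s}\,\lie_\Gamma\circ\ii_{\Gamma'}-\ii_{\Gamma'}\circ\lie_\Gamma ,
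\end{equation}
where $\Gamma,\Gamma'$ have degrees $r,s\ge1$. A proof is included in Appendix~\ref{app:koszul}.

\section{The Multi-Courant Bracket as a Derived Bracket}

In this section, we recall the operations on pairs of multivector fields and forms, and we express them in terms of operators.

\paragraph{Pairings, Product and Bracket.}

Fix $1\le n\le\dim Z$ and put
\[
 L_r:=\mbox{$\bigwedge$}^r(TZ)\oplus\mbox{$\bigwedge$}^{n+1-r}(T^\ast Z)
 \quad (1\le r\le n), \qquad L_r:=0 \quad (r>n).
\]
Sections of $L_r$ are said to have degree $r$. For sections $a=(\Gamma,\Sigma)$ of $L_r$ and $b=(\Gamma',\Sigma')$ of $L_s$, there are two form-valued pairings,
\[
 \pair{a,b}_\pm:=\tfrac12\left(\ii_{\Gamma'}\Sigma\pm(-1)^{rs}\,\ii_\Gamma\Sigma'\right),
\]
both of which vanish if $r+s>n+1$. The wedge product and the multi-Courant bracket are
\begin{align*}
 a\wedge b&:=\left(\Gamma\wedge\Gamma',\ \pair{a,b}_+\right),\\
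 \cb{a,b}&:=\left(\sn{\Gamma,\Gamma'},\ (-1)^{(r-1)s}\lie_\Gamma\Sigma'
   +(-1)^s\lie_{\Gamma'}\Sigma-(-1)^s\,\dd\pair{a,b}_+\right).
\end{align*}
They have degrees $r+s$ and $r+s-1$, and each is defined to be zero when its degree exceeds $n$.

We call $a$ and $b$ \emph{orthogonal} if $\pair{a,b}_-=0$. In that case $\pair{a,b}_+=\ii_{\Gamma'}\Sigma$. Inserting this and the definition of $\lie_{\Gamma'}$ gives, in degrees at most $n$,
\begin{equation}\label{short}
 a\wedge b=\left(\Gamma\wedge\Gamma',\ \ii_{\Gamma'}\Sigma\right),
 \qquad
 \cb{a,b}=\left(\sn{\Gamma,\Gamma'},\
   (-1)^{(r-1)s}\lie_\Gamma\Sigma'-\ii_{\Gamma'}\dd\Sigma\right).
\end{equation}

\paragraph{Derived Brackets.}

In any graded associative algebra, the graded commutator $[A,B]:=A\cdot B-(-1)^{|A||B|}B\cdot A$ obeys the rules
\begin{align}
 [A,B\cdot C]&=[A,B]\cdot C+(-1)^{|A||B|}B\cdot[A,C],\label{rule1}\\
 [[A,B],C]&=[A,[B,C]]-(-1)^{|A||B|}[B,[A,C]].\label{rule2}
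\end{align}
Given an element $\delta$ of degree $1$ with $\delta\cdot\delta=0$, we write
\[
 K_A:=[A,\delta],\qquad [A,B]_\delta:=[K_A,B].
\]

\begin{lemma}\label{lem:derived}
Let $A,B,C$ be homogeneous, with $|A|=-r$ and $|B|=-s$. Then
\begin{enumerate}
 \item[\rm(a)] $[A,B]_\delta=-(-1)^{(r-1)(s-1)}[B,A]_\delta$, provided that $[A,B]=0$;
 \item[\rm(b)] $[A,B\cdot C]_\delta=[A,B]_\delta\cdot C+(-1)^{(r-1)s}B\cdot[A,C]_\delta$;
 \item[\rm(c)] $[A,[B,C]_\delta]_\delta=[[A,B]_\delta,C]_\delta
   +(-1)^{(r-1)(s-1)}[B,[A,C]_\delta]_\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
For (a), rule \eqref{rule2} gives
\[
 0=[[A,B],\delta]=[A,K_B]-(-1)^{rs}[B,K_A]
 =-(-1)^{r(s-1)}[B,A]_\delta+(-1)^s[A,B]_\delta .
\]
Part (b) is \eqref{rule1} for $K_A,B,C$. Since $\delta\cdot\delta=0$, we have $[K_A,\delta]=0$, so that \eqref{rule2} gives $K_{[A,B]_\delta}=[[K_A,B],\delta]=[K_A,K_B]$. Part (c) is therefore \eqref{rule2} for $K_A,K_B,C$.
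\end{proof}

\paragraph{Adjoining a Closed Form.}

Let $\omega$ be a symbol of degree $n+1$, and consider the complex of real vector spaces
\[
 V:=\Omega^\bullet(Z)\oplus\mathbb{R}\,\omega,\qquad \dd\omega:=0 .
\]
A section $a=(\Gamma,\Sigma)$ of $L_r$ defines a linear operator $I_a$ of degree $-r$ on $V$ by
\begin{equation}\label{rep}
 I_a(\alpha):=\ii_\Gamma\alpha\quad\text{for }\alpha\in\Omega^\bullet(Z),
 \qquad I_a(\omega):=\Sigma .
\end{equation}
The linear map $a\mapsto I_a$ is \emph{injective}, since the action on $r$-forms determines $\Gamma$ and the action on $\omega$ determines $\Sigma$.

We now take the graded associative algebra spanned by the homogeneous linear operators on $V$, with
\begin{equation}\label{algebra}
 A\cdot B:=B\circ A,\qquad \delta:=-\dd .
\end{equation}
The order of the product is chosen to match the convention for $\ii_{\Gamma\wedge\Gamma'}$. All commutators below refer to this product.

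\begin{lemma}\label{lem:rep}
Sections $a$ of $L_r$ and $b$ of $L_s$ are orthogonal if and only if $[I_a,I_b]=0$. When this is so,
\[
 I_{a\wedge b}=I_a\cdot I_b\quad\text{if }r+s\le n,
 \qquad
 I_{\cb{a,b}}=[I_a,I_b]_\delta\quad\text{if }r+s-1\le n .
\]
\end{lemma}

\begin{proof}
Let $a=(\Gamma,\Sigma)$ and $b=(\Gamma',\Sigma')$. The operator $\lie_a:=-K_{I_a}=\dd\circ I_a-(-1)^rI_a\circ\dd$ acts on forms as $\lie_\Gamma$ and sends $\omega$ to $\dd\Sigma$. By \eqref{algebra},
\begin{equation}\label{double}
 [I_a,I_b]_\delta=(-1)^{(r-1)s}\,\lie_a\circ I_b-I_b\circ\lie_a .
\end{equation}
We evaluate on the two summands of $V$, using \eqref{koszul} in the last row:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|c|c}
 \text{operator}&\text{action on forms}&\text{value on }\omega\\ \hline
 I_a\cdot I_b&\ii_{\Gamma\wedge\Gamma'}&\ii_{\Gamma'}\Sigma\\
 {[I_a,I_b]}&0&2\pair{a,b}_-\\
 {[I_a,I_b]_\delta}&\ii_{\sn{\Gamma,\Gamma'}}&
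   (-1)^{(r-1)s}\lie_\Gamma\Sigma'-\ii_{\Gamma'}\dd\Sigma
\end{array}
\]
The middle row proves the first claim. The other two rows agree with \eqref{short}.
\end{proof}

\section{The Gerstenhaber Algebra of a Multi-Dirac Structure}

In this section, we recall the notion of an integrable multi-Dirac structure and deduce the main theorem. For a subbundle $W\subset L_r$, let $W^{\perp,s}$ consist of the elements of $L_s$ that are orthogonal to the fiber of $W$ over the same point.

\begin{definition}
A \textbf{multi-Dirac structure of degree $n$} is a sum $D=D_1\oplus\cdots\oplus D_n$ of subbundles $D_r\subset L_r$ such that
\begin{equation}\label{isotropy}
 (D_r)^{\perp,s}=D_s\qquad\text{whenever }r+s\le n+1 .
\end{equation}
It is \textbf{integrable} if $\cb{a,b}$ is a section of $D$ whenever $a$ and $b$ are.
\end{definition}

\begin{theorem}[{\cite{VYL2011}}]\label{thm:main}
The sections of an integrable multi-Dirac structure $D$ form a \textbf{Gerstenhaber algebra}. That is, they are closed under the wedge product and the multi-Courant bracket, and sections $a,b,c$ of $D_r,D_s,D_t$ satisfy
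\begin{itemize}
 \item Graded commutativity and associativity:
 \[
  a\wedge b=(-1)^{rs}\,b\wedge a,\qquad (a\wedge b)\wedge c=a\wedge(b\wedge c);
 \]
 \item Graded anticommutativity:
 \[
  \cb{a,b}=-(-1)^{(r-1)(s-1)}\cb{b,a};
 \]
 \item Graded Leibniz identity:
 \[
  \cb{a,b\wedge c}=\cb{a,b}\wedge c+(-1)^{(r-1)s}\,b\wedge\cb{a,c};
 \]
 \item Graded Jacobi identity:
 \[
  \cb{a,\cb{b,c}}+(-1)^{(t-1)(r+s)}\cb{c,\cb{a,b}}
  +(-1)^{(r-1)(s+t)}\cb{b,\cb{c,a}}=0 .
 \]
\end{itemize}
\end{theorem}

\begin{proof}
Sections of $D_r$ and $D_s$ are orthogonal, by \eqref{isotropy} if $r+s\le n+1$ and for degree reasons otherwise. Lemma~\ref{lem:rep} therefore applies to any two homogeneous sections of $D$.

Closure under the bracket is the hypothesis of integrability. For the product we may assume $r+s\le n$. If $e$ is a section of $D_1$, then $I_e$ graded commutes with $I_a$ and $I_b$, and hence with $I_a\cdot I_b=I_{a\wedge b}$. Thus $a\wedge b$ is a section of $(D_1)^{\perp,r+s}=D_{r+s}$.

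Each of the listed identities is homogeneous, and it reads $0=0$ if its degree exceeds $n$. Otherwise every product and bracket occurring in it has degree at most $n$, because the degree of a product or bracket is at least that of either argument. By Lemma~\ref{lem:rep}, the injective map $a\mapsto I_a$ then converts the identity into the same identity for the graded commuting operators $I_a,I_b,I_c$, with product $A\cdot B$ and bracket $[A,B]_\delta$.

For these operators, graded commutativity and associativity are clear. Anticommutativity and the Leibniz identity are parts (a) and (b) of Lemma~\ref{lem:derived}. Part (c) gives
\[
 \cb{a,\cb{b,c}}=\cb{\cb{a,b},c}+(-1)^{(r-1)(s-1)}\cb{b,\cb{a,c}},
\]
and applying anticommutativity to $\cb{\cb{a,b},c}$ and to $\cb{a,c}$ puts this in the stated cyclic form.
\end{proof}

\section{Examples}

\paragraph{Dirac and Higher-Order Dirac Structures.}

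For $r=s=1$, the bracket in \eqref{short} is the Dorfman bracket on $TZ\oplus\bigwedge^n(T^\ast Z)$. The operator $I_a$ is then the restriction to $V$ of the derivation $\ii_\Gamma+\Sigma\,\partial_\omega$ considered by \cite{Uribe2013}. On $D_1$, our argument thus reduces to the familiar derived-bracket proof that the bracket of a Dirac structure, ordinary or of higher order, is a Lie bracket.

\paragraph{The Graph of a Form.}

The graph of an $(n+1)$-form $\sigma$ consists of the pairs $(\Gamma,\ii_\Gamma\sigma)$, and any two such pairs are orthogonal. By \eqref{rep}, a section $a$ lies in the graph exactly when $I_a(\omega-\sigma)=0$. For two such sections with $r+s-1\le n$, Lemma~\ref{lem:rep} and \eqref{double} give
\[
 I_{\cb{a,b}}(\omega-\sigma)=(-1)^r(I_b\circ I_a\circ\dd)(\omega-\sigma)
 =-(-1)^r\,\ii_{\Gamma\wedge\Gamma'}\dd\sigma .
\]
This recovers the result of \cite{VYL2011} that the graph is closed under the bracket precisely when $\dd\sigma=0$.

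\section{Outlook}

We end with a remark on the scope of the argument and a question.

\begin{itemize}
 \item The maximality in \eqref{isotropy} served only to show closure under the wedge product. The identities of Theorem~\ref{thm:main} therefore hold, with the same proof, on any graded real vector space of mutually orthogonal sections that is closed under both operations. It need not be the space of sections of a subbundle.

 \item \cite{VYL2011} ask how their Gerstenhaber algebra is related to the $L_\infty$-algebra of observables constructed by \cite{Zambon2012}. We have not addressed this. It would be interesting to know whether the higher brackets of the latter can also be described by operators on $V$.
\end{itemize}

\appendix
\section{The Koszul Identity}\label{app:koszul}

In this appendix, we prove \eqref{koszul} by the standard induction; compare \cite{FPR2003}. We use only Lemma~\ref{lem:derived} and the defining properties of the Schouten-Nijenhuis bracket. This bracket is local and $\mathbb{R}$-bilinear, extends the Lie bracket of vector fields, and satisfies
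\begin{align*}
 \sn{\Gamma,\Gamma'}&=-(-1)^{(r-1)(s-1)}\sn{\Gamma',\Gamma},\\
 \sn{\Gamma,\Gamma'\wedge\Gamma''}&=\sn{\Gamma,\Gamma'}\wedge\Gamma''
   +(-1)^{(r-1)s}\,\Gamma'\wedge\sn{\Gamma,\Gamma''}
\end{align*}
for $\Gamma,\Gamma'$ of degrees $r,s$.

\begin{proposition}
The identity \eqref{koszul} holds for all $r,s\ge1$.
\end{proposition}

\begin{proof}
Use the conventions \eqref{algebra} for operators on $\Omega^\bullet(Z)$. The right-hand side of \eqref{koszul} is then $[\ii_\Gamma,\ii_{\Gamma'}]_\delta$. Let $E(\Gamma,\Gamma')$ be the difference of the two sides. Contractions graded commute and satisfy $\ii_{\Gamma'\wedge\Gamma''}=\ii_{\Gamma'}\cdot\ii_{\Gamma''}$, so the two rules above and parts (a) and (b) of Lemma~\ref{lem:derived} give
\begin{align*}
 E(\Gamma,\Gamma')&=-(-1)^{(r-1)(s-1)}E(\Gamma',\Gamma),\\
 E(\Gamma,\Gamma'\wedge\Gamma'')&=E(\Gamma,\Gamma')\cdot\ii_{\Gamma''}
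   +(-1)^{(r-1)s}\,\ii_{\Gamma'}\cdot E(\Gamma,\Gamma'').
\end{align*}
On vector fields, $E$ vanishes by Cartan's formula $\ii_{[X,Y]}=\lie_X\circ\ii_Y-\ii_Y\circ\lie_X$. Locally, every multivector field of positive degree is a sum of wedge products of vector fields, so $E=0$ by induction on $r+s$.
\end{proof}

\end{document}
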